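\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Hand-checkable lower bounds for the Shannon capacity of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Itty, Rosin, Carstensen and Reichman showed that the Shannon capacities of
four odd cycles satisfy $\Theta(C_7)>3.258020$, $\Theta(C_{11})>5.289773$,
$\Theta(C_{13})>6.300109$ and $\Theta(C_{15})>7.301399$. Their proof and its
later refinements depend on certificates verified by computer. We prove the
same four bounds by an argument that can be checked by hand. For $C_{11}$,
$C_{13}$ and $C_{15}$, formulas replace all tables of vectors, and nothing is
assumed from earlier work. For $C_7$ we start from the published independent
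set of Polak and Schrijver, and need only one pass through their list.
\end{abstract}

\section{Introduction}

Identify the vertices of the cycle $C_n$ with $\Z_n$. Call $x,y\in\Z_n^d$
\emph{confusable}, written $x\sim y$, if $x_i-y_i\in\{0,\pm1\}$ for all $i$.
In particular $x\sim x$. The strong product $C_n^d$ joins distinct confusable
vectors. With $\alpha$ denoting the independence number, the \emph{Shannon
capacity} of $C_n$ is
\[
\Theta(C_n)=\sup_{d\ge1}\alpha(C_n^d)^{1/d}.
\]

This parameter comes from Shannon's work on zero-error
communication~\cite{shannon}. Lov\'asz~\cite{lovasz} determined it for $C_5$,
and every longer odd cycle remains open. Until 2026, the best lower bounds for
$C_7$, $C_{11}$, $C_{13}$ and $C_{15}$ came from
$\alpha(C_7^5)\ge367$~\cite{ps}, $\alpha(C_{11}^3)\ge148$ and
$\alpha(C_{13}^3)\ge247$~\cite{baumert}, and
$\alpha(C_{15}^4)\ge2842$~\cite{dbz}. Itty, Rosin, Carstensen and
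Reichman~\cite{ircr} improved all four. We give a new proof of their theorem.

\begin{theorem}[\cite{ircr}]\label{thm:main}
The following bounds hold:
\begin{align*}
\Theta(C_7)&\ge134753^{1/10}>3.258020, &
\Theta(C_{11})&\ge21909^{1/6}>5.289773,\\
\Theta(C_{13})&\ge62530^{1/6}>6.300109, &
\Theta(C_{15})&\ge8076974^{1/8}>7.301399.
\end{align*}
\end{theorem}

\begin{proof}
Sections~\ref{sec:7}--\ref{sec:15} treat one cycle each.
\end{proof}

Table~\ref{tab:data} compares the data used in the two proofs. The only
earlier result we assume is that the $367$ vectors printed in~\cite{ps} form
an independent set.

\begin{table}[htbp]
\centering
\small
\caption{The data behind Theorem~\ref{thm:main}.}
\label{tab:data}
\begin{tabular}{cll}
\toprule
Graph & Proof in~\cite{ircr} & This proof\\
\midrule
$C_7$ & List from~\cite{ps}, eight movable vectors
      & Same list, one movable vector\\
$C_{11}$ & List of $148$ vectors, $14$ smaller lists
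      & One congruence modulo $9$\\
$C_{13}$ & List of $370$ vectors from local search
      & The multiples of one vector\\
$C_{15}$ & List of $2842$ vectors, $12$ swaps, rule tables
      & A formula in one parameter\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Statement on AI use}
The arguments and the text were produced by an AI model. No program was run to
find or to check the constructions.

\section{Building independent sets in strong products of odd cycles}

An independent set $R$ of size $N$ gives the independent set $R\times R$ of
size $N^2$. For $C_7$, $C_{11}$ and $C_{15}$, Itty et al.\ exceed $N^2$ by
using vectors of $R$ that can be moved, together with a symmetric copy of $R$.
Gao~\cite{gao} turned this idea into a product lemma that can be iterated.
Buys, Polak and Zuiddam~\cite{bpz} used his lemma to improve all four bounds,
and Tandon~\cite{tandon} refined the recursion for $C_7$. These later bounds
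are stronger than Theorem~\ref{thm:main}, and we do not improve on them. Their
proofs start from configurations verified by machine. In~\cite{bpz}, for
example, these include sets of $62530$ and $2842$ vectors.

\subsection{Our approach}

We move just one vector and compensate by taking more factors. There are then
no compatibility conditions between different moves, and a reflection always
supplies the symmetric copy. The construction below comes from unrolling Gao's
recursion for a single move, adding one factor at a time. We prove it
directly.

Following~\cite{gao}, call $q\notin R$ a \emph{private neighbor} of $r\in R$
if $r$ is the only vector of $R$ confusable with $q$.

\begin{lemma}\label{lem:move}
Let $n\ge5$, let $R\subseteq\Z_n^d$ be independent of size $N$, and let $q$ be
a private neighbor of $r\in R$. Choose a coordinate $\ell$ with
$r_\ell\ne q_\ell$, and obtain $r'$ from $r$ by changing $r_\ell$ to
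$2q_\ell-r_\ell$. Let $w\le N$ be an integer such that fewer than $w$ vectors
of $R$ are confusable with $r'$. Then for all $k\ge2$,
\[
\alpha(C_n^{dk})\ \ge\ N^k+\sum_{\substack{a,b,c\ge0\\a+b+c=k-2}}
N^a(N-1)^b(N-2w)^c .
\]
\end{lemma}

\begin{proof}
Let $B=R\setminus\{r\}$, and let $X$ be the image of $R$ under the reflection
$x_\ell\mapsto2q_\ell-x_\ell$. This automorphism fixes $q$ and swaps $r$ with
$r'$. So fewer than $w$ vectors of $X$ are confusable with $r$, and only $r'$
is confusable with $q$. \emph{Mark} exactly $w$ vectors of $X$, including all
of these. Since $r'\not\sim r$, for each $y\in X$ we can choose
$s(y)\in\{r,q\}$ with $s(y)\not\sim y$. Let $\bar s(y)$ be the other element
of $\{r,q\}$.

We form words of $k$ blocks from $\Z_n^d$. Take all words in $B^k$. Also take
all words made of a \emph{prefix} of blocks from $X$, a \emph{pivot} from
$\{r,q\}$, and a \emph{tail}, subject to the following rules. The prefix and
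the tail may be empty.
\begin{itemize}
\item If the prefix has an odd number of marked blocks, the last being $x$,
then the pivot is $s(x)$ and the tail consists of blocks from $B$.
\item If that number is even, then the tail uses blocks from $X$ up to and
including its first marked block $y$, and blocks from $B$ afterwards. The
pivot is $\bar s(y)$, or $r$ if the tail has no marked block.
\end{itemize}

We show that different choices give non-confusable, and hence distinct, words.
No vector of $B$ is confusable with a pivot, which settles all pairs involving
$B^k$. Two confusable words with pivots in the same position have equal
prefixes, as $X$ is independent. Reading from the left, their tails draw each
block from the same independent set. So the tails agree, and then so do the
pivots.

Now suppose that two confusable words have pivots in positions $i<j$. Block
$j$ of the first word is confusable with a pivot. So this word follows the even
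rule, that block is its $y$, and its pivot is $\bar s(y)$. Block $i$ of the
second word is some $x\sim\bar s(y)$, and is therefore marked. In all other
positions before $j$ both words have blocks from $X$, so they agree there.
Hence the second word follows the odd rule, with pivot $s(x)$. From
$x\sim\bar s(y)$ we get $s(x)=s(y)\not\sim y$, a contradiction in position $j$.

It remains to count the words by length. Put $f_c=1/(1-(N-c)z)$. All prefixes
have generating function $f_0$, and the even ones have
$(f_0+f_{2w})/2=f_0f_{2w}/f_w$. The tails have generating function $f_1$ under
the odd rule, and $f_w(1+wzf_1)=f_1+zf_wf_1$ under the even rule. The total is
\[
f_1+zf_0f_1+z^2f_0f_1f_{2w}=f_0+z^2f_0f_1f_{2w},
\]
and the coefficient of $z^k$ is the stated bound.
\end{proof}

For a \emph{unit step} $q=r+e_\ell$, we can take $w=2^{d-1}+1$ with no further
information about $R$. Indeed, a vector $y\in R$ confusable with
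$r'=r+2e_\ell$ is not confusable with $q$. So $y_\ell=r_\ell+3$, and
$y_j-r_j\in\{0,\pm1\}$ for $j\ne\ell$. Two such vectors with the same set
$\{j\ne\ell:y_j=r_j+1\}$ are confusable, so there are at most $2^{d-1}$ of
them. For $k=12$ the sum in Lemma~\ref{lem:move} has $66$ terms. Thus, when
$N\ge2^d+2$, a private neighbor at a unit step gives
\begin{equation}\label{eq:unit}
\alpha(C_n^{12d})\ \ge\ N^{12}+66\,(N-2^d-2)^{10}.
\end{equation}
We will compare this with the binomial estimate
\begin{equation}\label{eq:binom}
(N^2+c)^6<N^{12}+(6c+1)N^{10}\qquad(0\le c\le10,\ N\ge100).
\end{equation}

\section{Constructions}

Throughout, $[a,b]$ denotes an interval of integers.

\subsection{\texorpdfstring{7-Cycle $C_7$}{7-Cycle C7}}\label{sec:7}

Polak and Schrijver~\cite[Appendix]{ps} list an independent set
$R\subseteq\Z_7^5$ of size $367$. Writing vectors as strings, take
\[
r=13446,\qquad q=23546,\qquad r'=13646.
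\]
Here $(r,q)$ is the first of the eight pairs used in~\cite{ircr}. Every vector
confusable with $q$ or $r'$ lies in the box
\[
\{0,1,2,3\}\times\{2,3,4\}\times\{4,5,6,0\}\times\{3,4,5\}\times\{5,6,0\}.
\]
The list has exactly five vectors in this box:
\[
03040,\qquad03645,\qquad13446,\qquad32046,\qquad34035.
\]
Only the third, $r$, is confusable with $q$, and only the first two are
confusable with $r'$. So Lemma~\ref{lem:move} applies with $w=3$. Evaluating
its sum by partial fractions gives
\[
\alpha(C_7^{5k})\ \ge\ 367^k+\frac{367^k}{6}-\frac{366^k}{5}+\frac{361^k}{30}.
\]
Take $k=200$. Since $(366/367)^{200}<e^{-0.54}<7/12$ and
$(1+64/367^2)^{100}<e^{1/21}<21/20$, we obtain
\[
\alpha(C_7^{1000})>\tfrac{21}{20}\cdot367^{200}>(367^2+64)^{100}=134753^{100}.
\]
Hence $\Theta(C_7)>134753^{1/10}$.

\subsection{\texorpdfstring{11-Cycle $C_{11}$}{11-Cycle C11}}\label{sec:11}

We use the following form of the construction of Baumert et
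al.~\cite{baumert}:
\[
R=\{(a,b,c)\in[0,10]^3:\ 4a+2b+c\equiv0\pmod 9\}.
\]
These are the base-$11$ expansions of the multiples of $9$ in $[0,1330]$, so
$|R|=148$. Adjacent digits differ by $\pm1$ or $\pm10$, hence by $\pm1$ modulo
$9$. Two distinct confusable vectors of $R$ would thus give a nonzero
$\delta\in\{0,\pm1\}^3$ with $9\mid4\delta_1+2\delta_2+\delta_3$. But this sum
is nonzero and at most $7$ in absolute value. So $R$ is independent.

If $(a,b,c)\in R$ is confusable with $(0,0,1)$, then $a,b\in\{10,0,1\}$ and
$c\in\{0,1,2\}$. After reducing $a$ and $b$ modulo $9$ we have
$0\le4a+2b+c\le8$, which forces $a=b=c=0$. So $(0,0,1)$ is a private neighbor
of $(0,0,0)$. Since $66\,(138/148)^{10}>31$, inequalities~\eqref{eq:unit}
and~\eqref{eq:binom} give
\[
\alpha(C_{11}^{36})>(148^2+5)^6=21909^6.
\]
Hence $\Theta(C_{11})>21909^{1/6}$.

\subsection{\texorpdfstring{13-Cycle $C_{13}$}{13-Cycle C13}}\label{sec:13}

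As in~\cite{ircr}, we pull back $370$ vectors of $\Z_{13}^4$ along a linear
map. We obtain these vectors by rounding a cyclic group, a method used
in~\cite{ps,dbz}. Write $\|x\|$ for the circular distance from $x$ to $0$.

Every nonzero $t\in\Z_{370}$ satisfies at least one of
\begin{equation}\label{eq:370}
\|t\|\ge114,\qquad\|3t\|\ge57,\qquad\|19t\|\ge57,\qquad\|117t\|\ge114.
\end{equation}
To see this, suppose that the first three fail. By symmetry, the first lets us
assume $t\in[1,113]$. The second leaves $t\in[1,18]\cup[105,113]$, and the
third leaves $t\in\{1,2,17,18\}$. Then $117t$ is $117$, $234$, $139$ or $256$,
so the fourth holds.

Define $\rho:\Z_{370}\to\Z_{13}$ by $\rho(x)=\lfloor13x/370\rfloor$. Since
$13\cdot57>2\cdot370$, this map sends circular distances of at least $57$ and
$114$ to circular distances of at least $2$ and $4$, respectively. Put
\[
S=\{(\rho(t),\rho(3t),\rho(19t),\rho(117t)):t\in\Z_{370}\}.
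\]
By~\eqref{eq:370}, the vectors for two different values of $t$ are at distance
at least $4$ in an outer coordinate, or at least $2$ in a middle one. In
particular $|S|=370$. Now let
\[
I=\{x\in\Z_{13}^6:\ (2x_1+x_2,\ x_3,\ x_4,\ 2x_5+x_6)\in S\},
\]
so that $|I|=370\cdot13^2=62530$.

Suppose that two vectors of $I$ differ by $\delta\in\{0,\pm1\}^6$. Their images
in $S$ differ by at most $3,1,1,3$ in the four coordinates, and are therefore
equal. So $2\delta_1+\delta_2=\delta_3=\delta_4=2\delta_5+\delta_6=0$, which
forces $\delta=0$. Hence $I$ is independent and
$\Theta(C_{13})\ge62530^{1/6}$.

\subsection{\texorpdfstring{15-Cycle $C_{15}$}{15-Cycle C15}}\label{sec:15}

De Boer, Buys and Zuiddam~\cite{dbz} found $2842$ independent vectors in
$C_{15}^4$ by a computer search over roundings of a cyclic group of order
$2873$. Guided by their group, we give a formula for a set of the same size,
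and then find a private neighbor. Let
\[
p=2873,\qquad T=[0,2666]\cup[2682,2856],\qquad |T|=2842.
\]
The integers outside $T+p\Z$ form \emph{gaps}, namely the translates of
$[2667,2681]$ and $[-16,-1]$ by multiples of $p$. We assign a vector of
$\Z_{15}^4$ to each $t\in T$.

\paragraph{The last two coordinates.}
For $h\in\{8,5\}$ put $M=15h$ and $L=9000/h$. Thus $(M,L)$ is $(120,1125)$ or
$(75,1800)$, and in both cases
\[
ML=47p-31,\qquad7hL=21p+2667.
\]
Write each integer $m$ uniquely as $47i+Mj$ with $0\le i<M$, and set
\[
a_m=Li+pj+\begin{cases}0&\text{if }i<7h,\\15&\text{if }i\ge7h.\end{cases}
\]
Then $a_{m+M}=a_m+p$. Since $Li+pj=mp/M-31i/M$, we also have
\begin{equation}\label{eq:linear}
-16<a_m-mp/M<1.
\end{equation}
As $p/M>17$, the sequence $(a_m)$ is increasing. Define $u_h(t)=m$ for
$a_m\le t<a_{m+1}$, so that $u_h(t+p)=u_h(t)+M$.

We have $a_{m+47}=a_m+L$ except when $i=7h-1$ or $i=M-1$. In these two cases
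$a_{m+47}$ is larger by $15$ or $16$, respectively, and
$[a_m+L,a_{m+47}-1]$ is exactly a gap. Therefore, for $t,t'\in T+p\Z$,
\begin{equation}\label{eq:long}
t'-t\ge L\quad\Longrightarrow\quad u_h(t')-u_h(t)\ge47.
\end{equation}
For $h=8$ the exceptional values of $i$ are $55$ and $119$ modulo $120$, so
$46$ consecutive steps $m\mapsto m+47$ meet at most one of them. As
$2=46\cdot47-18\cdot120$, this gives $a_{m+2}-a_m\le46\cdot1125-18p+16=52$.
Therefore
\begin{equation}\label{eq:short}
t'-t\ge52\quad\Longrightarrow\quad u_8(t')-u_8(t)\ge2.
\end{equation}

\begin{lemma}\label{lem:diff}
Let $t<t'$ be elements of $T$ such that $(u_8(t),u_5(t))$ and
$(u_8(t'),u_5(t'))$ are confusable modulo $15$. Then $\Delta=t'-t$ lies in one
of the following six intervals.
\[
\begin{array}{cc@{\qquad\qquad}cc}
\Delta&\text{modulo }225&\Delta&\text{modulo }225\\ \hline
{[1,51]}&[1,51]&[2822,2856]&[-103,-69]\\
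{[654,668]}&[-21,-7]&[2205,2219]&[-45,-31]\\
{[1074,1124]}&[-51,-1]&[1749,1799]&[-51,-1]
\end{array}
\]
\end{lemma}

\begin{proof}
We show that every such pair in $T+p\Z$ with $0<\Delta<p/2$ falls in the left
half of the table. The right half then follows by passing to the pair
$(t',t+p)$ and using $\Delta\le2856$.

Let $u_8(t')-u_8(t)$ be within $1$ of $15b$, and let $u_5(t')-u_5(t)$ be within
$1$ of $15c$, where $b,c$ are integers. By~\eqref{eq:linear}, every integer $t$
satisfies $-16<t-u_h(t)p/M<p/M+1$. Hence
\[
|\Delta-bp/8|<\tfrac{2p}{120}+17<65,\qquad
|\Delta-cp/5|<\tfrac{2p}{75}+17<94.
\]
So $0\le b\le4$ and $|5b-8c|<159\cdot40/p<3$. This leaves three cases.
\begin{itemize}
\item If $(b,c)=(0,0)$, then $\Delta\le51$ by~\eqref{eq:short}.
\item If $(b,c)=(2,1)$, then $p/4-65<\Delta<p/5+94$, so
$\Delta\in[654,668]$.
\item If $(b,c)=(3,2)$, then $u_8(t')-u_8(t)\le46$ and
$u_5(t+p)-u_5(t')\le75-29=46$. By~\eqref{eq:long}, $\Delta\le1124$ and
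$p-\Delta\le1799$, so $\Delta\in[1074,1124]$.\qedhere
\end{itemize}
\end{proof}

\paragraph{The independent set.}
Let $y(t)\in[0,224]$ be the residue of $13t+7$ modulo $225$, and write it in
base $15$ as $15y_1(t)+y_2(t)$. Define
\[
x(t)=\bigl(y_1(t),\,y_2(t),\,u_8(t),\,u_5(t)\bigr)\in\Z_{15}^4,
\qquad R=\{x(t):t\in T\}.
\]
If two residues $y,y'$ modulo $225$ have confusable pairs of digits, then
$y'-y\in\{0,\pm15\}+\{0,\pm1,\pm14\}$. Multiplying by $52$, the inverse of $13$
modulo $225$, gives
\begin{equation}\label{eq:F}
52(y'-y)\in F=\{0,\pm52,\pm53,\pm67,\pm68,\pm105\}\pmod{225}.
\end{equation}
So $x(t)\sim x(t')$ with $t<t'$ would put $t'-t$ in $F$ modulo $225$. No
interval in Lemma~\ref{lem:diff} meets $F$. Thus $R$ is an independent set of
size $2842$.

\paragraph{A private neighbor.}
Let $r=x(2682)$. Since $y(2682)=223$, this vector begins with $(14,13)$. Let
$q=r+e_2$, which begins with the digits $(14,14)$ of $224$. Suppose that
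$x(t)\sim q$ for some $t=2682+D\in T$ with $D\ne0$.

The vectors $q$ and $r$ share their last two coordinates, so
Lemma~\ref{lem:diff} applies with $\Delta=|D|$. As $-2682\le D\le174$, either
$|D|\le51$, or $D$ is negative and has its residue modulo $225$ in $[1,51]$.
By~\eqref{eq:F} we also have $52(y(t)-224)\equiv D-52\in F$. Together these
conditions leave only $D\in\{-1,-15,-16\}$. The first two values put $t$ in a
gap. The third gives $y(t)=15$, whose digits $(1,0)$ are not confusable with
$(14,14)$. So $q$ is a private neighbor of $r$.

Since $66\,(1-18/2842)^{10}\ge66\,(1-180/2842)>61$,
inequalities~\eqref{eq:unit} and~\eqref{eq:binom} give
\[
\alpha(C_{15}^{48})>(2842^2+10)^6=8076974^6.
\]
Hence $\Theta(C_{15})>8076974^{1/8}$, which completes the proof of
Theorem~\ref{thm:main}.

\section*{Data and Code Availability}
The proof uses no code. Its only external data is the list in the appendix
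of~\cite{ps}.

\end{document}
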